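# Tight Bounds for Coordinated Motion Planning of Squares

Claude

*Autonomous unpublished manuscript*

## Abstract

We study coordinated motion planning (CMP) for $k$ unit squares under the $L_1$ metric. De Berg, Gudmundsson, Kramer, Rieck and Wong minimize the total length (Min-Sum) or the completion time (Min-Makespan) in time $O^*(2^{2^{O(k\log k)}})$ when every robot is confined to a convex polygonal region. We determine when this bound can be improved.

In axis-parallel rectangles, including the whole plane, we solve Min-Sum in single-exponential time $O^*(2^{O(k^2\log k)})$. In the plane, we solve Min-Makespan in time $O^*(2^{2^{O(k)}})$, which is optimal under the Exponential Time Hypothesis (ETH). We also prove that Min-Makespan in the plane is NEXP-complete, even for constant makespan. It is therefore not in NP, which answers a question of de Berg et al. Finally, for arbitrary convex regions, we show that their bound is optimal under ETH for both objectives.

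## 1 Introduction

Robots that share a workspace must reach their targets without colliding, and one usually wants them to do so quickly or with little travel. Both goals lead to hard problems, even for identical squares with no obstacles. It is therefore natural to ask how the cost of exact optimization depends on the number $k$ of robots.

The best bound we know of is due to de Berg et al. [1]. If each robot has its own convex polygonal region, they optimize either objective in time $O^*(2^{2^{O(k\log k)}})$, where $O^*$ hides factors polynomial in the input size. They ask whether Min-Makespan is in NP, and note that a polynomial bound on the complexity of optimal schedules would imply this.

| Objective | Regions | Running time | Impossible under ETH |
|---|---|---|---|
| Min-Sum | plane or axis-parallel rectangles | $2^{O(k^2\log k)}$ (Theorem 2) | – |
| Min-Sum | convex polygons | $2^{2^{O(k\log k)}}$ [1] | $2^{2^{o(k\log k)}}$ (Theorem 12) |
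| Min-Makespan | plane | $2^{2^{O(k)}}$ (Theorem 5) | $2^{2^{o(k)}}$ (Theorem 9) |
| Min-Makespan | axis-parallel rectangles or convex polygons | $2^{2^{O(k\log k)}}$ [1] | $2^{2^{o(k\log k)}}$ (Theorem 12) |

*Table 1: Results for $k$ robots. Polynomial factors are omitted.*

### 1.1 Our contributions

Section 3 gives the two faster algorithms. For Min-Sum, we remove one level of exponentiation. For Min-Makespan in the plane, we show that $2^{O(k)}$ linear pieces always suffice.

In Section 4, we make squares in the empty plane simulate exponentially many steps of a nondeterministic machine. The machine's memory is stored in the exact times at which robots move. This gives NEXP-completeness and a matching ETH lower bound.

In Section 5, we use individual regions to build a larger counter, which yields the remaining lower bounds.

### 1.2 Related work

Eiben, Ganian and Kanj [2] gave fixed-parameter algorithms on grids, and Kanj and Parsa [3] gave them for minimizing the number of moves of rectangles. We use the notion of slack from [2], and the shortcutting argument and linear programs from [1]. More recent work treats discretized polygons [4] and approximation schemes [5].

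Agarwal et al. [6] solve Min-Sum for two squares in a rectilinear domain by pushing trajectories onto a grid. Theorem 2 uses this idea with a much larger grid. They also prove that Min-Makespan is NP-hard for two squares among obstacles. Without obstacles, the strongest hardness result we know of is NP-hardness [2, 7].

Our reductions draw on several earlier ideas. Encoding formula reconfiguration [8] by sliding objects is a standard route to PSPACE-hardness [9, 10]. Canny and Reif [11] stored information in the low-order bits of shortest paths. Our encoding of stacks is that of Siegelmann and Sontag [12]. The closest analogue of Theorem 9 is the NEXP-completeness of time-bounded reachability for a class of hybrid automata [13].

## 2 Preliminaries

We write $a_+=\max\{a,0\}$. The distance to the empty set is infinite.

**Configurations.** A configuration lists the centers $p_1,\dots,p_k\in\mathbb R^2$ of the robots. It is *feasible* if $\|p_i-p_j\|_\infty\ge1$ for all $i\ne j$ and each $p_i$ lies in its region $S_i$. As in [1], a region is given by linear inequalities, so it may be unbounded, a segment, or a point. "In the plane" means that all $S_i=\mathbb R^2$.

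**Schedules.** A feasible schedule moves the robots through feasible configurations, each at $L_1$-speed at most one. Given a start and a target configuration, Min-Sum minimizes the total $L_1$-length and Min-Makespan minimizes the duration.

**Computational model.** Inputs are rational numbers in binary. ETH [14] implies that 3-SAT with $m$ variables has no $2^{o(m)}$-time algorithm.

**Patterns.** A *pattern* selects, for each pair of robots, one of the four inequalities $\pm(x_i-x_j)\ge1$, $\pm(y_i-y_j)\ge1$. We use three facts from [1, Section 3].

1. The feasible configurations are covered by $2^{O(k\log k)}$ patterns.
2. Every feasible instance has a piecewise linear optimal schedule.
3. Given a sequence of $\ell$ patterns, the best schedule with one linear piece in each is found by a linear program with $O(k\ell)$ variables.

The shortcutting argument of [1] applies to any convex cover.

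**Lemma 1.** *Suppose that $\ell$ closed convex sets of feasible configurations cover the image of a schedule. Then there is a schedule with the same endpoints and at most $\ell$ linear pieces, each inside one of the sets, that is no worse in either objective.*

*Proof.* Among the sets containing the current configuration, take the one whose last visit is latest, and interpolate linearly up to that visit. Finitely many closed sets cover the schedule, so this makes progress. No set is taken twice, and interpolation increases neither maximum speed nor length. ∎

## 3 Faster exact algorithms

### 3.1 Minimum sum in rectangles

**Theorem 2.** *If all regions are axis-parallel rectangles, possibly unbounded, then Min-Sum CMP can be solved in time $O^*(2^{O(k^2\log k)})$.*

*Proof.* Take an optimal schedule with $\ell=2^{O(k\log k)}$ pieces and fix their patterns. The linear program splits into independent programs for the two axes. The one for the $x$-axis minimizes
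$$\sum_{s=1}^{\ell}\sum_{i=1}^k|x_{s,i}-x_{s-1,i}|$$
subject to fixed endpoints, bounds on single variables, and constraints $x_{s,i}-x_{s,j}\ge1$.

In an optimal solution, join two variables if they form a tight constraint or a vanishing term of the objective. Call a component *anchored* if one of its variables equals an input coordinate. Choose an optimal solution with the fewest unanchored components.

Suppose that such a component exists. We can shift it slightly in both directions, and the objective changes linearly, so by optimality it is constant. Since the endpoints are anchored, some term of the objective involves one variable inside the component and one outside. Shift so that this term decreases, until a new edge appears or the component becomes anchored. This contradicts our choice.

Hence every variable is one of $O(k)$ input coordinates plus an integer of absolute value at most $k(\ell+1)$. The same holds for the $y$-axis. This leaves $(k^2\ell)^{O(k)}=2^{O(k^2\log k)}$ candidate configurations. Connect two feasible candidates if they share a pattern, weight the edge by their $L_1$-distance, and compute a shortest path. ∎

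### 3.2 Minimum makespan in the plane

We use the coordinates $u=x+y$ and $v=x-y$. The speed limit becomes $|\dot u|,|\dot v|\le1$, and two robots avoid collision exactly if
$$|\Delta u|+|\Delta v|\ge2. \tag{1}$$
Each robot has four nondecreasing *lags*, of types $t\pm u$ and $t\pm v$. Its *slack* on $[a,b]$ is $b-a-\|p(b)-p(a)\|_1$, which equals the smallest increase among its lags.

Let $L=300k^2$ and $Q=20kL$. A *slab* is the set of points in space-time whose lag of a given type lies in a given interval of length $Q$. A point is *near* the slab if that lag is within $kQ$ of the interval.

**Lemma 3.** *Every feasible piecewise linear schedule in the plane can be changed, keeping its endpoints and duration, so that the following holds for some set of at most $k$ slabs. Each robot has a possibly empty time interval, its* span, *on which it moves along at most five linear pieces. Outside its span, it is always near a slab.*

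*Proof.* Divide the time interval $[0,T]$ into $\max\{1,\lfloor T/(2kL)\rfloor\}$ equal *periods* of length $2h$. Then $h\le2kL$, and $h\ge kL$ if there are several periods.

**Choosing the slabs.** In each period, link two robots if their $L_1$-distance at its start is at most $Q$. A robot is *clear* in the period if no robot of its connected component lies in a slab at the start. Its span extends from its first clear period through its last.

Start without slabs. While some robot has a nonempty span with slack at most $Q$, add a slab that contains its trajectory on that span. This robot is then never clear, so at most $k$ slabs are added.

Every remaining nonempty span has slack greater than $Q$, and so has several periods. The lags within a component differ by at most $(k-1)Q$, and a lag grows by at most $4h\le Q$ in a period. Thus a robot outside its span is near a slab.

**Rerouting.** Choose independent uniform vectors $\xi_i\in[0,L]^2$ in $uv$-coordinates. Let $r_i(t)\in\{0,\dots,k-1\}^2$ be the ranks of robot $i$ in the original $u$- and $v$-orders at time $t$, with ties broken arbitrarily. On its span $[a,b]$, robot $i$ now moves as follows.

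1. It *launches* linearly to $p_i(a)+Lr_i(a)+\xi_i$ during $[a,a+h]$.
2. It *cruises* to $p_i(b)+Lr_i(b)+\xi_i$ during $[a+h,b-h]$.
3. It *lands* linearly at $p_i(b)$ during $[b-h,b]$.

Launching and landing obey the speed limit because $h\ge kL$. The cruise has slack at least $Q-2h-kL\ge0$. We perform it at full speed, first to the right, then to the left, and then vertically. Its shape does not depend on $\xi_i$.

**Collisions.** Two simultaneous launches decrease neither $|\Delta u|$ nor $|\Delta v|$, so they do not collide. The same holds for landings by time reversal. Launches and landings use different halves of a period.

If one robot launches or lands while another is outside its span, they lie in different components. Their $L_1$-distance therefore stays above $Q-5h\ge2$.

It remains to compare one cruise segment of robot $i$ with the new trajectory of any robot $j\ne i$. Fix $\xi_j$. On the segment, $|\dot u_i|=|\dot v_i|=1$, so the curve
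$$\gamma(t)=p_j(t)-(p_i(t)-\xi_i)$$
is monotone in both $u$ and $v$. It does not depend on $\xi_i$. By (1), a collision requires $\xi_i$ to be within distance $2$ of $\gamma$. The part of $\gamma$ in $[-2,L+2]^2$ is covered by $2(L+4)$ unit squares, and each excludes an area of at most $25$. So the collision probability is at most $50(L+4)/L^2\le100/L$. There are fewer than $3k^2$ such events, so some choice of the vectors avoids them all. ∎

**Lemma 4.** *The schedule of Lemma 3 is covered by $2^{O(k)}$ closed convex sets of feasible configurations.*

*Proof.* Call an integer a *mark* if it is within $kQ+3$ of the interval of some slab. Cut time at the following moments:

- a lag first reaches a mark;
- a linear piece of a span begins or ends;
- two robots inside their spans cross $\Delta x=\pm1$ or $\Delta y=\pm1$.

This gives $k^{O(1)}$ *epochs*. Fix one. Each lag stays in one of the closed intervals into which the marks divide the line, and we assign it to that interval. If the interval is $[m,m+1]$, we say that the robot is in *bucket* $m$ of that type.

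For two robots inside their spans, a single linear inequality certifies (1) throughout the epoch. Now suppose that robot $i$ is outside its span. It is in some bucket $m$, say of type $t-u$, such that $m-2,\dots,m+3$ are all marks. Any other robot either satisfies one fixed inequality $\pm\Delta u\ge2$ with $i$, or is in a bucket $m'$ of the same type with $|m-m'|\le2$. So it suffices to certify (1) for pairs in such nearby buckets.

Within a bucket we have $|\Delta u|\le1$ and hence $|\Delta v|\ge1$. The $v$-order of the bucket is therefore fixed, and nonconsecutive robots satisfy a fixed inequality $\pm\Delta v\ge2$. For each configuration of the epoch, record

- the sign of $\Delta u$ for consecutive robots in each bucket, and
- the interleaving of the $v$-orders of any two buckets whose indices differ by one or two.

Buckets with $a$ and $b$ robots have at most $2^{a+b}$ interleavings, and each bucket is in at most four such pairs. So there are at most $2^{5k}$ records per type, and $2^{20k}$ in total.

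Between different buckets, the weak sign of $\Delta u$ is fixed. A record thus supplies an inequality $\pm\Delta u\pm\Delta v\ge2$ for every remaining pair. Together with the fixed inequalities, these define a convex set of feasible configurations that contains all configurations of the epoch with that record. ∎

**Theorem 5.** *Min-Makespan CMP in the plane has an optimal schedule with $2^{O(k)}$ linear pieces, and can be solved in time $O^*(2^{2^{O(k)}})$.*

*Proof.* The first claim follows from Lemmas 3, 4 and 1. Splitting each piece where it crosses $\Delta x=\pm1$ or $\Delta y=\pm1$ gives $\ell=2^{O(k)}$ pieces, each within one pattern. Enumerate the at most $4^{k^2\ell}$ sequences of patterns and solve their linear programs. ∎

## 4 A matching lower bound in the plane

We first show that robots can enforce timing constraints between Boolean signals. We then use these constraints to compute.

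### 4.1 Signal systems

A *signal system* has a horizon $T$, a resolution $\delta>0$, Boolean variables, and *tests* $(e,f,g;c)$, where $e,f,g$ are literals and $c>0$. Each variable $v$ has an initial value, a final value, and a nonempty *window* $[\rho_v,T-\rho'_v]$. We require $\rho_v,\rho'_v\ge c+3\delta$ for all variables and tests. No test may have all three literals true in the initial or the final assignment.

A *run* leads from the initial to the final assignment by finitely many single flips. The flips have nondecreasing times, each in the window of its variable. Every assignment is thus held during a closed interval, possibly a point. Let $I_\ell$ be the union of the intervals in which the literal $\ell$ is true, and let $I_\ell^+$ be its closed $3\delta$-neighborhood in $[0,T]$. A run is *valid* if every test satisfies
$$\operatorname{dist}(s,I_f^+)+\operatorname{dist}(s,I_g^+)\ge c\qquad\text{for all }s\in I_e^+. \tag{2}$$

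The *ramps* of $e$ are the intervals on which $2\delta<\operatorname{dist}(t,I_e)<3\delta$. Let $\operatorname{dist}_e$ measure elapsed time without counting these ramps. A run is *strongly valid* if its flips are at least $20\delta$ apart and (2) holds with $\operatorname{dist}_e$ in the first term.

We call variables and tests *items*. A system has *width* $w$ if its items are listed so that every test follows each of its variables by at most $w$ positions.

**Lemma 6.** *Given a signal system with $m$ items and width $w$, one can construct in polynomial time an instance with $O(wm)$ robots in the plane such that:*

1. *a schedule of makespan at most $1/20$ yields a valid run;*
2. *a strongly valid run yields a schedule of makespan $1/20$.*

*Proof.* Each robot has a *nominal position*. We measure time and displacements from nominal positions in units of $\lambda=1/(20T)$. Initial displacements will be at most $T$ in each coordinate. During the allowed time, every robot therefore stays within actual $L_\infty$-distance $1/10$ of its nominal position.

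Two robots whose nominal positions differ by $(1,s)$ with $|s|\le3/4$ then avoid collision exactly if their displacements satisfy $x_{\rm left}\le x_{\rm right}$. Vertical contacts behave in the same way. Robots at nominal $L_\infty$-distance at least $3/2$ never interact.

**Components.** A *wire* is a chain of horizontal contacts or of vertical contacts. Its *value* is the displacement of its leftmost or lowest robot in the direction of the wire. All its later robots are displaced at least as far.

Wires use the integer points on the lines of a grid of spacing $12$, except near the following three components. Coordinates are relative to a grid node.

- A *crossing* has a robot at $(0,0)$. Its east arm is $(1,-\frac12),(2,0),(3,0),\dots$, and its other arms are obtained by quarter turns.
- A *fork* of a vertical wire has a robot at $(0,0)$. The wire continues through $(-\frac34,1),(-\frac34,2),(0,3)$. A branch runs through $(\frac34j,j)$ for $j=1,\dots,16$, and then straight up to the south arm of the node $(12,24)$.
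- A *gate* has robots at $(0,0)$ and $(1,1)$. The first has the west and south arms of a crossing. The second has the east arm $(2,\frac12),(3,0),\dots$ and the north arm $(\frac12,2),(0,3),\dots$.

The two robots of a gate meet at a corner. If its arms have values $W,E,S,N$, it enforces
$$W\le E\quad\text{or}\quad S\le N. \tag{3}$$
Its mirror image in a vertical line also enforces (3). Apart from wire contacts and these corners, all nominal distances are at least $3/2$.

An arm of a gate can be given a constant value by keeping only its first robot, called a *wall*. For a horizontal arm, the wall starts with the desired $x$-displacement, and its target lies $T$ units above its start. It must move straight up at full speed, so its $x$-coordinate never changes. Vertical arms are symmetric.

**Layout.** A variable has two gates joined by a horizontal wire $z$. From them rise two *columns*, one for each literal. A test has three gates joined by vertical wires $y$ and $y'$. Each of its literals arrives on a horizontal *row*, which starts at a *tap* gate on a branch of that literal's column.

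| Gate | $W$ | $E$ | $S$ | $N$ |
|---|---|---|---|---|
| variable $v$, left (mirrored) | $\delta$ | $z$ | $\delta$ | column of $\bar v$ |
| variable $v$, right | $z$ | $-\delta$ | $\delta$ | column of $v$ |
| tap | $\delta$ | row | column | $0$ |
| test, lower | row of $f$ | $0$ | $c$ | $y$ |
| test, middle | row of $e$ | $0$ | $y$ | $y'$ |
| test, upper (mirrored) | row of $g$ | $0$ | $y'$ | $0$ |

In grid coordinates, if item $i$ is a variable, its gates are at $(9i,9i)$ and $(9i+3,9i)$. If it is a test, they are at $(9i,9i+2)$, $(9i,9i+5)$ and $(9i,9i+8)$. A row at height $b$ that is fed by the column on line $a$ has its fork at $(a,b-2)$ and its tap at $(a+1,b)$. A column ends after its last fork.

Rows and columns have length $O(w)$, and we place a crossing wherever they intersect. A robot belongs to two wires only at a crossing, or at a middle gate, where one robot carries both $y$ and the row of $e$.

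**From runs to schedules.** Given a strongly valid run, let $[a]$ denote $a$ clamped to $[0,\delta]$, and set
$$\begin{aligned}
\text{column of }\ell&=[2\delta-\operatorname{dist}(t,I_\ell)],& y&=(c-\operatorname{dist}_e(t,I_f^+))_+,\\
\text{row of }\ell&=[3\delta-\operatorname{dist}(t,I_\ell)],& y'&=\min\{c,\operatorname{dist}(t,I_g^+)\}.
\end{aligned}$$
Let $F_v$ be the set of flip times of $v$. Take $z\ge0$ when $v$ is true and $z\le0$ otherwise, with
$$|z|=\max\{[\operatorname{dist}(t,F_v)],\ \rho_v-t,\ t-(T-\rho'_v)\}.$$
All robots of a wire take its value, a gate robot next to a wall takes the wall's constant, and unused displacements are zero.

These functions are $1$-Lipschitz and satisfy (3). At a middle gate, this follows from strong validity. Columns move only at distance between $\delta$ and $2\delta$ from a flip, and rows only at distance between $2\delta$ and $3\delta$. The wire $y$ rests during the ramps of $e$. So no robot moves along both axes at once, and the speed limit holds.

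The values at times $0$ and $T$ depend only on the system. They define feasible start and target configurations.

**From schedules to runs.** We may assume that the schedule is piecewise linear. Flip $v$ at a zero of $z$ whenever $z$ changes sign. Since $|z(0)|=\rho_v$ and $|z(T)|=\rho'_v$, all flips lie in the window.

Suppose that $\ell$ is true at time $t$. Apply (3), the speed limit and continuity three times. The column of $\ell$ is at least $\delta$ within time $\delta$ of $t$. Its rows are at least $\delta$ within time $2\delta$ of $t$. The test gates that they enter satisfy $S\le N$ within time $3\delta$ of $t$.

Thus $y\ge c$ on $I_f^+$, $y'\le0$ on $I_g^+$, and $y\le y'$ on $I_e^+$. For $s\in I_e^+$ we obtain
$$c-\operatorname{dist}(s,I_f^+)\le y(s)\le y'(s)\le\operatorname{dist}(s,I_g^+),$$
which is (2). ∎

### 4.2 Clauses, pulses and counters

**Clauses.** We represent a nontautological clause $\bar e\vee\bar f\vee\bar g$ by the test $(e,f,g;\delta)$. Literals may repeat. Every assignment of a valid run satisfies the clause.

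Conversely, suppose that all assignments of a run satisfy it and that flips are $20\delta$ apart. If the strong form of (2) failed at $s$, each of $e,f,g$ would be true somewhere within $5\delta$ of $s$. At most one flip occurs there, so all three would be true together, a contradiction.

**Pulses.** The *pulse* of a variable $h$ is a new variable $p$, initially and finally false, with the test $(h,\bar h,\bar p;\frac12-9\delta)$. If $h$ flips at time $s$ in a valid run, then (2) on $[s-3\delta,s+3\delta]$ gives $\operatorname{dist}(s,I_{\bar p})\ge\frac12-3\delta$. All flips will be far from $0$ and $T$, so
$$[s-\tfrac12,s+\tfrac12]\subseteq I_p^+. \tag{4}$$

Conversely, make $p$ true exactly within $\frac12-3\delta$ of the flips of $h$. The ramps of $h$ lie in $I_{\bar h}$, so they do not affect the first term of (2). At a point of $I_h^+$ at distance $r$ from the nearest flip of $h$, the two terms sum to at least
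$$(r-3\delta)_++(\tfrac12-6\delta-r)_+\ge\tfrac12-9\delta.$$
So the strong form of the test holds.

**Rings.** Fix $q\ge3$. A *ring* consists of variables $h_1,\dots,h_q$ and clauses that forbid the subsequences $010$ and $101$. This is a Johnson counter. Write $h_{j+q}=\bar h_j$. The satisfying assignments are the states $s\in\mathbb Z_{2q}$, where $h_j$ is true exactly for $j\in\{s-q+1,\dots,s\}$. State $s$ is characterized by $h_s\wedge\bar h_{s+1}$. A flip changes the state by $\pm1$, and the step from $s-1$ to $s$ flips $h_s$.

**Lemma 7.** *For fixed $q$ and $N<2^n$, there is a 3-CNF formula with $O(n)$ items and constant width, containing a distinguished ring, and there are initial and final assignments with the following properties. Along every sequence of flips through satisfying assignments between them, the ring advances by exactly $N$ steps net. In one such sequence, the ring only advances, and each advance is followed by fewer than $n$ other flips.*

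*Proof.* Take rings $0,\dots,n$ with states $s_0,\dots,s_n$. Ring $0$ is distinguished, and unit clauses fix $s_n=0$. For $r\ge1$, require that if ring $r$ is in state $s$, then $h_{2s}$ and $\bar h_{2s+3}$ hold in ring $r-1$. These 3-clauses say exactly that
$$s_{r-1}-2s_r\equiv d_r\pmod{2q}\quad\text{for some }d_r\in\{0,1,2\}.$$
Let $\Phi=\sum_r d_r2^{r-1}$. Advancing ring $r\ge1$ lowers $d_r$ by two and raises $d_{r+1}$ by one, so it preserves $\Phi$. Advancing ring $0$ raises $\Phi$ by one.

Start with all digits zero and end with the binary digits of $N$. The first claim follows, and binary counting with carries gives the second. ∎

### 4.3 Computing with flip times

A *recurrence* is a list of inequalities $\alpha\cdot(w,w')\le\beta$ on $w,w'\in\mathbb R^d$, including the constraints $w,w'\in[-1,1]^d$, together with a set of *Boolean* coordinates. The vectors $\alpha$ are integral. Everything is fixed except the numbers $\beta$, which are rational and bounded by a constant.

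A *$K$-solution* is a sequence $w_0,\dots,w_K$ in which consecutive vectors satisfy the inequalities and all Boolean coordinates are $\pm1$. Its first coordinate must be $1$ in $w_0$ and $-1$ in $w_K$.

**Lemma 8.** *Given a recurrence and $K\ge2$ in binary, one can construct in polynomial time a signal system with $O(\log K)$ items and constant width such that:*

1. *a valid run yields a $K$-solution;*
2. *a $K$-solution for which $(w_0,w_0)$ also satisfies the inequalities yields a strongly valid run.*

*Proof.* Let $q_0$ be a sufficiently large constant multiple of four. Apply Lemma 7 with $q=10q_0$, $N=(K+1)q_0-1$ and $n=O(\log K)$. Give each variable $h_j$ of the distinguished ring a pulse $p_j$, indexed modulo $q$. Put $\delta=1/(1000n)$ and $\eta=1/8$.

In a valid run, let $\tau_j$ be the time of the flip at which the ring has first advanced by $j$ steps. Then $\tau_1\le\dots\le\tau_N$, and $h_j$ flips at $\tau_j$.

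**Rules.** Let $j$ and $j'$ lie on the same side of $i$. Evaluate the test $(p_i,p_j,p_{j'};c)$ at the end of $[\tau_i-\frac12,\tau_i+\frac12]$ that faces them. By (4), it implies the *rule*
$$(|\tau_i-\tau_j|-1)_++(|\tau_i-\tau_{j'}|-1)_+\ge c. \tag{5}$$
We impose every rule together with all its shifts by multiples of $q_0$, which takes ten tests. All rules will have $|i-j|,|i-j'|\le2q_0$ and $c\le50q_0$.

*Frame* $t\in\{0,\dots,K\}$ consists of the indices $tq_0+1,\dots,(t+1)q_0-1$. Odd indices are *ticks*, and the multiples of four in a frame are *slots*. Index $j$ has nominal time $\nu_j=100q_0+10j$, except that certain *late* slots, specified below, have $\nu_j=\nu_{j+1}-1$. Write $a_j=\tau_j-\nu_j$.

Let $T=\nu_N+100q_0$. Windows are $[60q_0,T-60q_0]$ unless stated otherwise.

**The clock.** For odd $j$, the rule $2(\tau_{j+2}-\tau_j-1)_+\ge38$ gives $\tau_{j+2}-\tau_j\ge20$. Let the window of $h_1$ open at $\nu_1$ and that of $h_N$ close at $\nu_N$. Then $a_j=0$ at every tick.

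If two ticks lie between $i$ and each of $j,j'$, counting $i$ itself, then both terms of (5) are linear. By choosing $c$, we obtain for any $|\gamma|\le1$ the rules
$$2a_i-a_j-a_{j'}\ge\gamma\quad(j,j'<i),\qquad a_j+a_{j'}-2a_i\ge\gamma\quad(j,j'>i).$$

**Linear forms.** We assign linear forms $\Lambda_j$ to slots so that $a_j\ge\eta\Lambda_j$.

For each coordinate $\omega$ of $w_t$, reserve two slots $j,j'$ at the start of frame $t$, and *define* $\omega=a_j/\eta$. Using the first tick of the frame, impose $a_j+a_{j'}\ge0$. The two slots get the forms $\omega$ and $-\omega$.

Given slots $j,j'$, a new later slot $i$ with the rule $2a_i\ge a_j+a_{j'}$ gets the form $(\Lambda_j+\Lambda_{j'})/2$. This produces the zero form. For a large constant $r$, a binary tree of averages then produces each form $2^{-r}\alpha\cdot(w_{t-1},w_t)$ in some slot $j$ of frame $t$. Using the tick $j+3$, impose $a_j\le\eta2^{-r}\beta$. This enforces the inequality for all $t\ge1$.

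**Boolean coordinates.** For a Boolean coordinate $\omega$, create a slot $j$ with form $\omega/2$ and a late slot $j'>j$ with form $-\omega$. With $i=j'+1$ and $c=\nu_i-\nu_j-1+\eta/2$, rule (5) reads
$$-a_j+(-a_{j'})_+\ge\eta/2.$$
The left side is at most $\eta(-\omega/2+\omega_+)=\eta|\omega|/2$. Hence $\omega=\pm1$.

**Endpoints.** Let slot $tq_0+4$ define the first coordinate of $w_t$. Open the window of $h_4$ at $\nu_4+\eta$, and close that of $h_{Kq_0+4}$ at $\nu_{Kq_0+4}-\eta$. This forces the required first coordinates and proves the first claim.

**The converse.** Given a $K$-solution as in the second claim, put $w_{-1}=w_0$. Set $a_j=\eta\Lambda_j$ in the slots that have a form, and $a_j=0$ elsewhere. Then $|a_j|\le1/8$ and all rules hold.

Advance the ring at the times $\tau_j$, and perform the carries immediately afterwards at intervals of $20\delta$. Flip $p_j$ at the times $\tau_j\pm(\frac12-3\delta)$. Consecutive times $\tau_j$ differ by more than $9$, except after a late slot, where they differ by exactly $1\pm\frac18$. Since carries take at most $1/50$, all flips are at least $20\delta$ apart. They respect the windows, and the clause and pulse tests hold strongly by Section 4.2.

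Finally, consider a rule test at a time $s$ in the pulse around $\tau_i$. The ramps of $p_i$ lie inside its pulses. So the distances from $s$ to the pulses around $\tau_j$ and $\tau_{j'}$, if these exist, are at least the two terms of (5), even without counting ramps. All other pulses of $p_j$ and $p_{j'}$ are at least $8q_0$ indices away, and thus at distance more than $c$, again without counting ramps. The run is strongly valid. ∎

**Machines.** Fix a nondeterministic machine with two stacks over the alphabet $\{1,3\}$. Following [12], encode the stack $\sigma_1\sigma_2\cdots$, top first, by $r=\sum_i\sigma_i4^{-i}$. All codes lie in
$$\{0\}\cup[\tfrac14,\tfrac12]\cup[\tfrac34,1]. \tag{6}$$
On each stack, a transition checks a guard $r\in G$ and performs an update $r\mapsto\mu r+\beta$. Here $G$ is $[0,1]$ or one of the three sets in (6), and $\mu\in\{0,\frac14,1,4\}$.

We give the start state and the accepting state idle loops. The only other transition at the start state leaves it and loads the input, using $\mu=0$. The input thus affects only one constant $\beta$.

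**Theorem 9.** *Deciding whether an instance in the plane has makespan at most $1/20$ is NEXP-complete. In particular, Min-Makespan CMP is not in NP. Under ETH, it cannot be solved in the plane in time $O^*(2^{2^{o(k)}})$.*

*Proof.* For membership in NEXP, guess $2^{O(k\log k)}$ patterns and solve their linear program.

For hardness, we describe a fixed machine by a recurrence. The first coordinate encodes the state, with $1$ for start and $-1$ for acceptance. Two more coordinates hold the stacks. Each transition has a Boolean coordinate $b$, and one inequality requires at least one of these to equal $1$ in $w'$.

A transition is a conjunction of inequalities $\alpha\cdot(w,w')\le\beta$. We replace each by $\alpha\cdot(w,w')+Mb'\le\beta+M$, where $M$ is a large constant and $b'$ is the transition's coordinate in $w'$. A $K$-solution then exists exactly if the machine accepts within $K$ steps. In that case, we can let $w_0$ have empty stacks and select the idle loop, so that $(w_0,w_0)$ satisfies the inequalities.

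Lemmas 8 and 6 give an equivalent instance with $k=O(\log K)$ robots, in time polynomial in $\log K$ and the input length. Two stacks simulate a Turing machine with polynomial overhead. Taking $K$ exponential proves NEXP-hardness, and $\mathrm{NP}\ne\mathrm{NEXP}$ by the nondeterministic time hierarchy theorem [15].

For 3-SAT with $m$ variables, $K=m^{O(1)}$ suffices, so $k=O(\log m)$. The stated running time would solve 3-SAT in time $2^{m^{o(1)}}$. ∎

The bound on the number of pieces in Theorem 5 is also tight, unconditionally. A schedule with $\ell$ pieces yields a run with $O(k\ell)$ flips, while the positive instances above require $2^{\Omega(k)}$ flips.

## 5 Matching lower bounds in convex regions

We now replace the counter of Lemma 7 by one that reaches $2^{\Theta(k\log k)}$.

Throughout this section, we confine each robot of Lemma 6 to the square of radius $1/10$ around its nominal position, and each wall to a point. The proof of that lemma then works for any horizon $T$, with makespan $\lambda T$, provided that $\lambda$ scales all wire values to at most $1/20$. All wire values below are bounded by a constant.

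### 5.1 Controllers

The next lemma is a routine simulation in the style of [8, 9].

**Lemma 10.** *Let $\Gamma$ be a graph on bit strings whose vertices have output bits, such that adjacent vertices differ in at most one output. Suppose that circuits of size $s$ compute the vertex set, adjacency and the outputs. Then one can construct a 3-CNF formula of size $s^{O(1)}$, with the outputs among its variables, such that:*

1. *every sequence of flips through satisfying assignments projects to a walk in $\Gamma$ with the same outputs;*
2. *every vertex has a canonical assignment, and those of adjacent vertices are connected by $s^{O(1)}$ flips that change each output at most once.*

*Proof.* Append a parity bit to every vertex name. Use two strings, each with a flag, and let a circuit $C$ check four conditions: some flag is set; flagged strings are vertices; two flagged strings are equal or adjacent; and the outputs agree with a flagged vertex. Project to such a vertex.

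By parity, a flagged string cannot change, so the projection follows a walk. To traverse an edge, write the new vertex in the second string, flag it, update the output, and unflag the first string. Copy the vertex back in the same way and clear the second string.

To obtain clauses, write
$$C\vee\bigvee_i\bigl(C|_{x_i=0}\wedge C|_{x_i=1}\bigr),$$
which is equivalent to $C$, as a circuit of binary AND and OR gates over literals. Give each gate a variable that implies the AND or OR of its inputs, and require the top gate to be true. In canonical assignments, gates have their true values.

To flip $x_i$ between two solutions of $C$, first turn off, from the top down, the gates that are false when both literals of $x_i$ are false. The $i$th term keeps the top gate true. Then flip $x_i$ and restore the true values from the bottom up. ∎

### 5.2 A counter made of labeled robots

Let $b\equiv1\pmod4$ be large. Let $D=b^\kappa$ for a constant $\kappa$ chosen below, and define $X$ by $4X-3=bD$. Put $\varepsilon=\lambda\delta/(b+1)$, with $\lambda$ so small that $4Xb\varepsilon<1/4$. Lengths in this subsection are actual lengths.

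**The track.** Fix a robot at every integer point on the boundary of $[1,X-1]^2$. The boundary of $[0,X]^2$ is the *track*, and its $4X$ integer points are *cells*. It holds $bD$ robots called *tokens*. A token with label $a\in\{1,\dots,b\}$ has the region $[0,X+a\varepsilon]\times[0,X]$.

The construction of Lemma 6 lies inside the fixed square, close to the middle of its right side. We add consecutive items, each consisting of one row extended to this side. Their heights are $108$ apart. The last robot of such a row is a *bolt*, and it replaces the fixed robot at that height.

For a *$j$-bolt*, we scale the tap's constant $W$ so that a true literal forces the displacement $j\varepsilon$. The bolt is confined to horizontal displacements in $[0,j\varepsilon]$. We call it *closed* when its literal is true. A closed $j$-bolt excludes all tokens with label less than $j$ from heights within distance less than one of its own.

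From bottom to top, we use:

- a *stop* $s_1$, which is a $(b+1)$-bolt;
- the *bay*, which is a $(b+1)$-bolt set back to $x=X-2$, opposite a cell $J$;
- three more stops $s_2,s_3,s_4$;
- one $j$-bolt for each $j=1,\dots,b$.

Project every token to the nearest point of the track. A token can enter the open bay and let others pass. When the bay is closed, all tokens on the right side have horizontal distance less than one. Any two projections are then at least $1-b\varepsilon$ apart along the track, so their cyclic order is fixed.

Consequently, with the bay closed, an arc of $r$ cells between closed stops holds at most $r$ tokens. If three stops are closed, every arc is full, and every projection is within $4Xb\varepsilon$ of its own cell.

**Operations.** At rest, $s_1,s_2,s_3$ and the bay are closed, and all other bolts are open.

- *Shift.* Open $s_3$ and close $s_4$; open $s_2$ and close $s_3$; open $s_1$ and close $s_2$; open $s_4$ and close $s_1$. Order and capacity determine the arrangement after each pair from the one before it, and conversely. Overall, every token moves to the next cell other than $s_1,s_2,s_3$. The reverse sequence gives the reverse shift.
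- *Check.* Close and reopen the $j$-bolt, for some $j\le b$. This is possible exactly if the token at its cell has label at least $j$.
- *Mix.* Open $s_2$ and the bay, then close the bay and $s_2$. This can only permute the fewer than $324$ tokens between $s_1$ and $s_3$.

A shift can be carried out with total length $4X$, and a check with length at most $2b\varepsilon$.

A mix can exchange the tokens at $J$ and at the cell $J-1$ below it, with total length $220$. First, the $107$ tokens between $J$ and $s_2$ step up. The token at $J$ enters the bay, the other token moves to $J+1$, and the first leaves the bay for $J-1$. Then the second token and the $107$ others step down.

**The counting machine.** Divide the cyclic sequence of tokens into $D$ blocks, each a permutation of $1,\dots,b$. The *view* consists of the block at $J$ and its two neighbors. It includes all tokens that a mix can affect.

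Consider a deterministic machine that reads the view in each step, and then either shifts in one direction or exchanges two tokens of one block at $J$. Its memory includes the current rotation of the sequence and its step count modulo $2q$. With $b^{O(1)}$ bits, it can count in base $b!$ with the blocks as digits, rewriting a digit by adjacent exchanges. It halts on overflow, after $S$ steps with
$$(b!)^D\le S\le(b!)^D\,b^{O(1)}.$$
Every token is then back at its start, which we also make its target.

To *verify* claimed contents of the view, treat each of its positions as follows: shift that token to the bolt of its claimed label, check it, and shift back. The actual and the claimed labels have the same sum, so passing all checks forces equality.

Let $\Gamma$ have a *main* vertex for every memory content. For each nonhalting content and each triple of permutations, add a path to the succeeding content. This *chain* verifies the triple, performs the machine's shift or mix, and verifies the intended result on the same three blocks. The outputs of $\Gamma$ are the literals of the bolts and a ring holding the step count. This ring advances on the last edge of every chain.

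Apply Lemma 10, with the machine's first and last memory contents as endpoints. Since $\log D\le b$ for large $b$, the resulting layout has size $b^{O(1)}$ with an exponent independent of $\kappa$. This remains true with the $O(\log X)$ items added below. Choose $\kappa$ so that this size is $o(X)$. Then
$$k=\Theta(bD)\qquad\text{and}\qquad\log S=\Theta(k\log k).$$

Let $C$ be $4X$ times the number of shifts plus $220$ times the number of mixes on the chains of the true computation. That computation moves the tokens a total length of at most $C+\varepsilon S^{O(1)}$.

**Lemma 11.** *In every feasible piecewise linear schedule, the output ring advances by $S$ steps net, and the tokens travel at least $C-\varepsilon S^{O(1)}$.*

*Proof.* The schedule gives a walk in $\Gamma$. If the walk reaches the operation in the middle of a chain, it verifies the view on the way in and again on the way out. Tokens outside the view are only shifted. So between consecutive visits to main vertices, the walk changes nothing, makes one step of the machine, or makes the reverse of one step.

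The machine is deterministic. The configurations that lead to its final configuration therefore form a tree, in which the initial one has depth $S$. Any walk from there to the root makes $S$ forward steps net and traverses every chain of the true computation. This proves the first claim.

For the second claim, fix one such traversal of each of these chains. Each shift moves the projections by at least $4X-O(X^2b\varepsilon)$.

Each mix changes the vertical order of the tokens between $s_1$ and $s_3$. Two of them overlap vertically only if one is in the bay at depth at least $1-b\varepsilon$. During a maximal interval of such overlap, the same token stays in the bay and the others keep their order. So for some such interval, the rank of the bay token differs at the two ends. At both ends, vertical gaps are at least one, so its rank from the bottom is at most $108$. At one end it is therefore at most $107$.

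At that moment, the tokens of ranks $107,\dots,215$ are each at least one unit above their resting heights. The mix thus requires vertical length at least $2\cdot109$. The bay is empty at some moment of every shift, and shifts precede and follow the mix. Entering and leaving the bay adds horizontal length at least $2-2b\varepsilon$, which the projections do not count. Summing over all operations proves the claim. ∎

Use the output ring as ring $n$ in Lemma 7, dropping the unit clauses. Add $2^n$ times its net advance to $\Phi$. Ring $0$ must now advance by
$$N=2^nS+N_0,$$
where we may choose any $N_0<2^n$.

### 5.3 The lower bounds

**Theorem 12.** *Under ETH, there is no $O^*(2^{2^{o(k\log k)}})$-time algorithm for*

1. *Min-Makespan CMP with axis-parallel rectangular regions, or*
2. *Min-Sum CMP with convex polygonal regions.*

*Proof.* Fix a two-stack machine for 3-SAT. For a formula with $m$ variables, take the least admissible $b$ such that $(b!)^D$ exceeds the machine's polynomial time bound. Then $k\log k=O(\log m)$ and $S=m^{O(1)}$. It suffices to construct, in time polynomial in $S$, an instance that simulates some number $K\ge S$ of steps.

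**Min-Makespan.** Let $\lambda$ be a small constant multiple of $1/X$. Use Lemma 8 with the new counter, choosing $N_0\ge2^{n-1}$ so that $N=(K+1)q_0-1$. The threshold is $\lambda T$. A schedule meeting it yields an accepting computation exactly as before.

Conversely, carries reach ring $n$ once every $2^n$ indices. In between, we must perform $X^{O(1)}$ controller flips and token moves. Place these flips at times $\nu_j+5$ with $j$ odd, far enough apart to move the tokens between them. These times are far from all other flips, and a sufficiently large $n=O(\log X)$ provides enough time.

**Min-Sum: registers.** For Min-Sum we keep the clauses and the counter, and omit pulses and rules. Take $n$ constant with $2^n>2q$, and choose $N_0$ so that $N=2qK$. Time is free, so we may pause between flips.

A *lever* is a crossing with only two arms, whose central robot is confined to a segment. We describe the segment by an equation between its displacements.

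A *register* is a variable item whose left and right gates are replaced by levers with $y=-x$ and $y=x$. Its value $z\in[-10,10]$ is the $x$-displacement of a robot in the middle of its horizontal wire. Its two columns are then at least $-z$ and $z$. We confine this middle robot to a steep segment on which its *actual* vertical displacement is $z/100$.

A *linear test* is a test item whose rows for $f$ and $g$ come from register columns. Their taps are replaced by levers $x=\mu y$ and $x=\mu'y$, with $0\le\mu,\mu'\le4$. The lower and upper gates are replaced by levers $y=x-\beta$ and $y=-x$. Whenever the literal $e$ is true, the middle gate enforces
$$\pm\mu z\pm\mu'z'\le\beta,$$
with signs given by the chosen columns. Conversely, if this inequality holds whenever the row of $e$ is positive, then keeping all contacts in these wires tight is feasible.

**Min-Sum: the program.** For each stack, use registers $z^+,z^-$ with start $0$ and target $10$, and buffers $\hat z^+,\hat z^-$ with start and target $-10$.

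A second controller, of constant size, has a main vertex for each state of the two-stack machine and a chain for each transition. It starts at the start state and ends at the accepting state. Along a chain, it turns ring $0$ once. It also switches the following groups of linear tests on and off in order, for both stacks and both signs:

1. $z^+\le\max G$, $\ z^-\le-\min G$, and $\hat z^\pm\ge\mu z^\pm\pm\beta$;
2. $z^\pm\ge10$;
3. $z^\pm\le-10$;
4. $z^\pm\ge\hat z^\pm$;
5. $\hat z^\pm\ge10$;
6. $\hat z^\pm\le-10$.

Here $G,\mu,\beta$ describe the action of the transition on that stack. Let $\theta=5^{-K-1}$ and set the threshold to
$$C+\frac{40+320K+\theta/2}{100}.$$

An accepting computation can be followed with $z^\pm=\pm r$, where $r$ is the stack code. The eight registers then have total variation exactly $40+320K$. Apart from the tokens and the vertical motion of the eight middle robots, all motion has total length at most $\lambda S^{O(1)}$. Choose $\lambda$, with $S^{O(1)}$ bits, so that this length and the token error terms of Section 5.2 sum to less than $\theta/200$. The threshold is then met.

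Conversely, suppose that the threshold is met, without loss of generality by a piecewise linear schedule. By Lemma 11, the registers have total variation at most $40+320K+\theta$. The second controller traverses $K$ more chains forward than backward. Groups 2, 3, 5 and 6 show that $K'$ forward traversals require variation at least $40+320K'$. Hence there are exactly $K$ forward traversals and no backward ones, and they form a path to the accepting state.

Each register is written and next read during one of its forced ascents to $10$. Any drop between these two moments adds twice its size to the variation, so it is at most $\theta/2$.

We now argue by induction on $t$. Suppose that the first $t$ transitions were legal and produced the stack code $r$. By groups 1 and 4, each transition multiplies the error by at most $4$ and adds at most $\theta$. So at the next group 1 we have $z^\pm\ge\pm r-5^t\theta$. The guard tests then place $r$ at distance less than $1/4$ from $G$. By (6), $r\in G$, so the next transition is legal too. Thus the machine accepts. ∎

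## 6 Conclusion

Under ETH, the dependence on $k$ for Min-Makespan CMP is $2^{2^{\Theta(k)}}$ in the plane and $2^{2^{\Theta(k\log k)}}$ with individual convex regions. For Min-Sum CMP, it is $2^{2^{\Theta(k\log k)}}$ with individual convex regions, but single-exponential when these are axis-parallel rectangles.

We have not shown that the exponent $k^2\log k$ in Theorem 2 is optimal, and we do not know whether Min-Sum CMP in the plane is in NP. Our lower bounds use very small displacements, so they do not apply to vertex robots on grids.
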